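\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Links of non-degenerate mixed functions]{Links of non-degenerate mixed functions: all dimensions and isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bode showed that the links of inner non-degenerate mixed polynomials $\C^2\to\C$ with a nice Newton boundary are characterised by symmetry conditions. We prove that without niceness there is no restriction, in any number of variables: every closed oriented submanifold of codimension two in $S^{2n-1}$, $n\geq 2$, is the link of a convenient, Newton non-degenerate mixed polynomial. We also settle the corresponding problem for isolated singularities in two variables. Strongly inner non-degenerate mixed polynomials are automatically nice, and their links are exactly the fibered links that satisfy the oriented form of the symmetry conditions.
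\end{abstract}

\vspace{0.2cm}
\noindent\textit{Keywords:} mixed function; Newton non-degenerate; weakly isolated singularity; Seifert hypersurface; fibered link; real algebraic link

\vspace{0.2cm}
\noindent\textit{Mathematics Subject Classification 2020:} 32S55, 14P25, 14B05, 57K10, 57K45.

\section{Introduction}
This article takes up the classification problem studied by Ara\'ujo dos Santos, Bode and Sanchez Quiceno \cite{ABS} and by Bode \cite{bode}. We begin by recalling the definitions and results that we need.

\subsection{Background}
Every polynomial map $\R^{2n}\to\R^2$ can be written as a \textit{mixed polynomial} $f=\sum c_{\nu,\mu}z^\nu\bar z^\mu$ on $\C^n$. Suppose that $f(0)=0$ and that the origin is a critical point. The singularity is \textit{weakly isolated} if no other critical point near the origin lies on $f^{-1}(0)$, and \textit{isolated} if there is no other critical point near the origin. In both cases $f^{-1}(0)$ meets the sphere $S_\varepsilon$ of small radius $\varepsilon$ in a closed manifold, the \textit{link} of $f$. We orient it as a regular level set.

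By a \textit{link in $S^{2n-1}$} we mean a non-empty closed oriented smooth submanifold of codimension two, usually up to isotopy. Akbulut and King \cite{ak} realised every link by a weakly isolated singularity. Links of isolated singularities are fibered \cite{milnor}, and Benedetti and Shiota \cite{benedetti} conjectured the converse for $n=2$.

Oka \cite{oka} extended the Newton polyhedron to this setting. The support of $f$ is the set of all $\nu+\mu$ with $c_{\nu,\mu}\neq0$, and $\Gamma_+(f)$ is the convex hull of $\supp f+\R_{\geq0}^n$. If $\Gamma_+(f)$ meets every coordinate axis, $f$ is \textit{convenient}. For a vector $P$ of positive integers, the \textit{face function} $f_P$ is the sum of the terms that minimise $P\cdot(\nu+\mu)$. We call $f$ \textit{Newton non-degenerate} if no $f_P$ has a critical point in $f_P^{-1}(0)\cap(\C^*)^n$, and \textit{strongly Newton non-degenerate} if no $f_P$ has a critical point in $(\C^*)^n$. As in \cite{ABS,bode}, we do not require face functions to be surjective.

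For $n=2$ we write $z=(u,v)$ and assume that $\Gamma_+(f)$ has at least one compact edge. Following \cite{ABS}, $f$ is \textit{strongly inner non-degenerate} if the functions of the compact edges and of the non-extreme vertices have no critical points in $(\C^*)^2$, the function of the steepest compact edge has none in $\{v\neq0\}$, and that of the flattest has none in $\{u\neq0\}$. If only critical points on the zero sets of these functions are excluded, $f$ is \textit{inner non-degenerate}. Convenient, (strongly) Newton non-degenerate polynomials are (strongly) inner non-degenerate \cite{ABS}. Finally, $f$ is \textit{nice} if the functions of the non-extreme vertices have no zeros in $(\C^*)^2$.

The main theorem of \cite{bode} says that the links of nice, inner non-degenerate polynomials are those obtained by stacking links with certain symmetries of order two. In particular, the knot $8_{16}$ does not occur. For isolated singularities, \cite[Theorem 1.8]{bode} treats $u$-convenient polynomials whose principal part is holomorphic in $u$, in terms of compatible sequences of P-fibered braids. Later work concerns the constancy of links under deformations \cite{leal} and essential tori in the complements of links of nice polynomials \cite{tori}.

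\subsection{Main results}
Our first result classifies the links of convenient, non-degenerate mixed polynomials in any number of variables, with no further hypothesis on the Newton boundary.

\begin{theorem}\label{thm:main1}
Let $n\geq2$. Every link in $S^{2n-1}$ is the link of a weakly isolated singularity of a convenient, Newton non-degenerate mixed polynomial $f:\C^n\to\C$.
\end{theorem}

Thus neither the diffeomorphism type of the link nor its embedding is constrained, although the zero set of every face function is invariant under an involution. In codimension two in odd-dimensional spheres, this strengthens the theorem of Akbulut and King.

For isolated singularities in two variables the symmetries persist. We need an oriented version of the condition in \cite[Theorem 1.5]{bode}.

\begin{definition}
A link $L\subset S^3$ is \textbf{layered} if, after an isotopy, there are $N\geq1$ and $0<c_1<\dots<c_{N-1}<1$ with the following properties. The link misses the tori $|u|=c_j$. Its part in each of the $N$ complementary regions, the \textbf{layers}, is invariant as an oriented link under one of the involutions $(u,v)\mapsto(u,-v)$, $(-u,v)$, $(-u,-v)$. The involution may depend on the layer.
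\end{definition}

\begin{theorem}\label{thm:main2}
Every strongly inner non-degenerate mixed polynomial is nice. For a link $L\subset S^3$ the following are equivalent.
\begin{enumerate}
\item $L$ is the link of a convenient, strongly Newton non-degenerate mixed polynomial.
\item $L$ is the link of a strongly inner non-degenerate mixed polynomial.
\item $L$ is fibered and is the link of a nice, inner non-degenerate mixed polynomial.
\item $L$ is fibered and layered.
\end{enumerate}
\end{theorem}

In contrast to \cite[Theorem 1.8]{bode}, no holomorphicity is assumed, and the only condition besides symmetry is ordinary fiberedness. The equivalence of (2) and (3) is the statement of the Benedetti--Shiota conjecture within the class of nice, inner non-degenerate polynomials.

\begin{corollary}\label{cor:knots}
A knot is the link of a strongly inner non-degenerate mixed polynomial if and only if it is fibered and has a representative that is $2$-periodic or invariant under the antipodal map. The fibered knot $8_{16}$ is the link of a convenient, Newton non-degenerate mixed polynomial, but not of any strongly inner non-degenerate one.
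\end{corollary}

We do not determine the links of strongly non-degenerate polynomials for $n\geq3$, and our constructions give no bounds on degrees.

\subsection{Outline of the paper}
Section~\ref{sec2} gives a criterion for approximating a smooth function by a non-degenerate polynomial. Approximation by polynomials of a fixed parity goes back to Looijenga \cite{looijenga}, and the gluing of face functions is in the spirit of Viro's patchworking \cite{viro} and of \cite{bode}. The criterion applies to functions with certain local symmetries.

Section~\ref{sec3} contains the main idea. We put eight copies of a Seifert hypersurface in symmetric position, cut seven of them into small pieces, and complete the pieces to discs, which are then absorbed. This is reminiscent of the cutting and pasting of manifolds in \cite{sk}, but every step has to respect the local symmetries. Theorem~\ref{thm:main1} is proved in Section~\ref{sec4}, and Theorem~\ref{thm:main2} and Corollary~\ref{cor:knots} in Section~\ref{sec5}.

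\section{Approximation by non-degenerate mixed functions}\label{sec2}

All functions in this section are considered on a punctured neighbourhood of the origin. We write $|z|^\alpha=\prod_j|z_j|^{\alpha_j}$. A \textit{gauge} is a convenient polynomial $\rho=\sum c_\alpha|z|^{2\alpha}$ with positive coefficients and $\rho(0)=0$. A product of gauges is a gauge, and its Newton polyhedron is the sum of those of the factors.

\begin{definition}
Let $\cR$ be the set of functions $\Psi(q_1/\rho,\dots,q_l/\rho)$, where $\Psi:\C^l\to\C$ is smooth, $\rho$ is a gauge and the $q_i$ are mixed polynomials with support in $\Gamma_+(\rho)$. A function is \textbf{moderate} if it is a finite sum $\sum_iA_iq_i/\sqrt\rho$, where $A_i\in\cR$, $\rho$ is a gauge and the $q_i$ have support in $\frac12\Gamma_+(\rho)$.
\end{definition}

Passing to common denominators, we see that a smooth function of finitely many elements of $\cR$ lies in $\cR$. Elements of $\cR$ are moderate, since $1=\|z\|^2/\sqrt{\|z\|^4}$. The fractions in the definition are bounded, by the inequality of arithmetic and geometric means. The operators $z_j\partial_{z_j}$ and $\bar z_j\partial_{\bar z_j}$ do not enlarge supports. Hence the derivatives of a moderate function with respect to these operators, its \textit{logarithmic derivatives}, are bounded in every order.

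For $\xi\in\C^n$ put $D_zF(\xi)=dF_z(\xi_1z_1,\dots,\xi_nz_n)$. The vectors $\xi$ with $\sum_j|z_j|^2\operatorname{Re}\xi_j=0$ form a real subspace $T_z$. They correspond to directions tangent to the sphere through $z$.

\begin{definition}
A function $F$ is \textbf{uniformly regular} if there is $c>0$ such that, for all small $z$ with $|F(z)|<c$, the image of the unit ball of $T_z$ under $D_zF$ contains the disc of radius $c$. It is \textbf{strongly regular} if in addition $\|D_z\arg F\|\geq c$ whenever $F(z)\neq0$.
\end{definition}

\begin{proposition}\label{prop:approx}
Let $F$ be moderate and uniformly regular. Then there is a convenient, Newton non-degenerate mixed polynomial $f$ with a weakly isolated singularity whose link is isotopic to $F^{-1}(0)\cap S_\varepsilon$ for all small $\varepsilon$. If $F$ is strongly regular, $f$ can be taken strongly Newton non-degenerate.
\end{proposition}
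\begin{proof}
Write $F=\sum\Psi_i(y)q_i/\sqrt\rho$, where $y$ is a tuple of bounded fractions with a common gauge $\rho'$ as denominator. On a ball containing the values of $y$, approximate each $\Psi_i$ in the $C^1$-norm by a polynomial in $y,\bar y$ of degree at most $k$, where $k\geq1$. The result is a function $F'=f/\sqrt\omega$, where $\omega=\rho(\rho')^{2k}$ and $f$ is a mixed polynomial with support in $\frac12\Gamma_+(\omega)$. In particular, $f$ vanishes to order at least two.

The differences $F-F'$ and $DF-DF'$ can be made uniformly as small as we wish. Then all the functions $(1-\lambda)F+\lambda F'$, $\lambda\in[0,1]$, are uniformly regular with constant $c/2$. So $f$ has a weakly isolated singularity, and $F$ and $f$ have isotopic zero sets on every small sphere.

Fix $P$, let $d>0$ be its minimum on $\frac12\Gamma_+(\omega)$, and let $h$ be the sum of the terms of $f$ of $P$-degree $d$. As $\lambda\to0^+$,
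\begin{equation}\label{eq:limit}
F'(\lambda^{p_1}z_1,\dots,\lambda^{p_n}z_n)\longrightarrow h(z)/\sqrt{\omega_P(z)}
\end{equation}
in the $C^1$-topology on compact subsets of $(\C^*)^n$. The operator $D$ commutes with this rescaling, so the limit has surjective differential at each of its zeros. Thus $h\not\equiv0$, which means $h=f_P$, and $f_P$ has no critical zeros in $(\C^*)^n$. As $P$ is arbitrary, $\Gamma_+(f)=\frac12\Gamma_+(\omega)$, and $f$ is convenient.

Suppose that $F$ is strongly regular. Where $0<|F'|<c/2$, uniform regularity gives $\|D\arg F'\|\geq1$. Where $|F'|\geq c/2$, the form $D\arg F'=\operatorname{Im}(DF'/F')$ is close to $D\arg F$. By \eqref{eq:limit}, $\arg f_P$ has no critical points in $(\C^*)^n\setminus f_P^{-1}(0)$. The rescaling multiplies $f_P$ by $\lambda^d$, so it changes $|f_P|$ and fixes $\arg f_P$. Hence $f_P$ is a submersion on $(\C^*)^n$.
\end{proof}

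\begin{lemma}\label{lem:member}
Let $\mu_1,\dots,\mu_l$ be Laurent monomials in $z,\bar z$, let $\Psi$ be smooth on $(\C P^1)^l$, and let $A=\Psi(\mu_1,\dots,\mu_l)$. Suppose that, for some $k$, the function $A$ vanishes outside the set $U$ on which $|z_j|\geq\|z\|^k$ for all $j$. Then $A$, extended by zero to the coordinate hyperplanes, lies in $\cR$.
\end{lemma}
\begin{proof}
Write $\mu_i=q_i/q_i'$ with non-constant mixed monomials, and let $\rho_i=|q_i|^2+|q_i'|^2+\|z\|^{2k'}$. The Hermitian matrix $H_i=\rho_i^{-1}(q_i,q_i')^{T}(\bar q_i,\bar q_i')$ has entries in $\cR$. For large $k'$ its trace is at least $\frac12$ on $U$. Wherever $H_i\neq0$, the point $\mu_i\in\C P^1$ is the image of $H_i$ and depends smoothly on it. Choose a smooth $\beta$ that vanishes below $\frac14$ and equals $1$ above $\frac12$. Then $A=A\prod_i\beta(\operatorname{tr}H_i)$ is a smooth function of the $H_i$.
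\end{proof}

\section{Seifert hypersurfaces with local symmetries}\label{sec3}

For $n\geq3$ let
\[
\Phi=T^3\times(\C^*)^{n-3},\qquad E=\R^2\times\Phi,\qquad m=\dim\Phi=2n-3.
\]
We use coordinates $(s,t)$ on the \textit{base} $\R^2$ and $(\theta_0,\theta_1,\theta_2,w)$ on $\Phi$, and write $\pr:E\to\R^2$ for the projection. The group $G=\{\pm1\}^3$, with elements $g=(g_0,g_1,g_2)$ and identity $\one$, acts freely on $E$: the generator $\tau_k$ adds $\pi$ to $\theta_k$. For $n=2$ we omit $s$, $\theta_2$, $\tau_2$ and all vertical walls below, so that $E=\R\times T^2$ and $m=2$.

Hypersurfaces are compact and co-oriented and have boundary. Corners are rounded without comment, in the same way wherever a symmetry has to be kept. Unless we say otherwise, a \textit{disc} is a hypersurface diffeomorphic to $D^{2n-2}$. A \textit{collar on} $\Pi$ is a copy of $\Pi\times[0,1]$ with $\Pi=\Pi\times\{0\}$. Attaching a collar to a hypersurface along a codimension-zero part $\Pi$ of its boundary does not change its isotopy class.

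\begin{definition}
A \textbf{wall} is a vertical strip $I\times\R$ or a horizontal strip $\R\times J$, where $I,J$ are compact intervals, with a label $k\in\{0,1,2\}$. A \textbf{wall system} is a finite set of walls in which parallel walls are disjoint. For $p\in\R^2$ let
\[
G_p=\{g\in G: g_k=1\text{ whenever a wall with label $k$ contains }p\}.
\]
A hypersurface in $E$, or a function on $E$, is \textbf{admissible} if there is a wall system such that, for every $p$, it is $G_p$-invariant over a neighbourhood of $p$. For hypersurfaces this includes the co-orientation.
\end{definition}

Admissibility is preserved when walls are added or widened. Since $p$ lies in at most two walls, $G_p$ is never trivial. These groups will be the symmetries of the face functions.

Fix an open ball $B\subset\{0<\theta_1<\pi\}\subset\Phi$ whose translates under $G$ are disjoint, and identify it with $\R^m$. A hypersurface $X\subset\R^2\times GB$ is then a family of \textit{copies} $X_g\subset\R^2\times\R^m$, $g\in G$. Admissibility says that near $p$ the copy $X_g$ depends only on the entries $g_k$ for the labels $k$ of the walls through $p$. A component of $X_g$ is \textit{exposed} if it has a boundary point that can be joined to infinity, within its fibre $\{p\}\times\R^m$, by an arc that does not meet $X_g$ again.

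To \textit{cut} $X$ along an open rectangle inside a wall with label $k$ means to remove the part over the rectangle from all $X_g$ with $g_k=-1$. This preserves admissibility. A \textit{triple cut} along a horizontal or vertical segment consists of three cuts along thin parallel rectangles close to the segment, in three new walls labelled $0,1,2$. It leaves $X_{\one}$ unchanged and cuts every other copy at least once.

In the next four lemmas $n\geq3$. A \textit{profile} is a hypersurface $M\subset\R^m$ without closed components. By Alexander duality it does not separate $\R^m$.

\begin{lemma}\label{lem:disc}
Let $M$ be a profile in an open ball $B'$, and let $J'$ be a compact interval in the interior of an interval $J$. Then $J'\times M$ lies in a co-oriented $m$-dimensional disc $R\subset J\times B'$, with matching co-orientation.
\end{lemma}
\begin{proof}
Thicken a slightly larger copy of $M$ on its positive side to a domain $\Omega$ with $M\subset\partial\Omega$. Let $B''\subset B'$ be a closed ball containing $\Omega$ in its interior. Choose $a<b<c$ in $J$ with $J'\subset(b,c)$. The set $([a,b]\times B'')\cup([b,c]\times\Omega)$ is a ball with a collar attached, hence a ball. Its boundary contains $J'\times M$. Remove a small open disc from this boundary.
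\end{proof}

\begin{definition}
A profile $M$ is \textbf{cappable} if there is an admissible $Y$ over $[0,1)\times(-1,1)$, whose walls are given by intervals in $(0,1)$ and $(-1,1)$, with the following properties. Near $s=0$ all copies $Y_g$ are the product of an interval with $\Pi=\{0\}\times J\times M$, for some interval $J$. The copy $Y_\one$ is a disjoint union of discs. Every other copy is the disjoint union of a collar on $\Pi$ and some discs. All components are exposed.
\end{definition}

Suppose that $X$ has been cut in a vertical wall with label $k$, and that $\{s_1\}\times J$ lies in the left side of the cut and misses all horizontal walls. Suppose also that, just to the left of this segment, all $X_g$ with $g_k=-1$ are products with the same profile $M$ as fibre. We then call $\{s_1\}\times J\times M$ a \textit{port}. Ports on the right side of a cut are defined and treated symmetrically.

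\begin{lemma}\label{lem:port}
Let $\{s_1\}\times J\times M$ be a port of an admissible $X$, with $M$ cappable, and let $h\in G$ satisfy $h_k=-1$. Then $X$ can be enlarged to an admissible hypersurface by
\begin{itemize}
\item attaching a disjoint union of discs to $X_h$ along $\Pi'=\{s_1\}\times J'\times M$, for some interval $J'\subset J$,
\item attaching a collar on $\Pi'$ to every other $X_g$ with $g_k=-1$, and
\item adding finitely many separate discs.
\end{itemize}
All additions and all new horizontal walls lie over $\R\times J$. The new discs are exposed, and exposed components remain exposed.
\end{lemma}
\begin{proof}
Take $Y$ from the definition and reindex its copies by $g\mapsto hg$. Rescale its base to a small rectangle in $\R\times J$ that lies just to the right of the given wall and meets no wall. Its walls can then be added to those of $X$. Let $J'$ be the image of its interval. Translate $Y$ by a vector $x_*\in\R^m$ so long that it lies in a ball $B'$ far away from a ball containing all fibres of $X$.

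For $g_k=-1$, join the port to $Y_g$ by the tube
\[
\{(s,t,x+\beta(s)x_*): t\in J',\ x\in M\},
\]
where $\beta$ increases from $0$ to $1$ over the first half of the cut and then stays equal to $1$. These copies of $X$ are empty over the cut, so the tube meets $X_g$ only in $\Pi'$.

For $g_k=1$, use the part $s\geq s_3$ of the same tube and close its left end with $[s_2,s_3]\times R$. Here $[s_2,s_3]$ lies in the second half of the cut, and $R\subset J\times B'$ is a disc containing $J'\times(M+x_*)$. The resulting component is a disc with a collar attached, hence a disc.

The tubes and their ends depend only on $g_k$ inside the wall and are independent of $g$ outside it. So the result is admissible. Everything added lies either in $B'$ or in fibres that were empty. Together with the fact that profiles do not separate, this gives the assertions on exposed components.
\end{proof}

\begin{lemma}\label{lem:cap}
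Every profile is cappable.
\end{lemma}
\begin{proof}
If $M$ is a disjoint union of $(m-1)$-dimensional discs, take $Y_g=[0,\frac12]\times J\times M$ for all $g$.

Next suppose that $M=M_1\cup M_2$, where $M_0=M_1\cap M_2$ is a bicollar of a properly embedded hypersurface of $M$. We claim that $M$ is cappable if $M_0$, $M_1$ and $M_2$ are. Put $J=[0,3]$ and
\[
\widetilde M=([0,1]\times M_1)\cup([0,3]\times M_0)\cup([2,3]\times M_2)\subset J\times M.
\]
The manifold $J\times M$ shrinks onto $\widetilde M$ by an isotopy along the first factor. With $R\supset J\times M$ as in Lemma~\ref{lem:disc}, let
\[
Z=([0,1]\times J\times M)\cup([1,4]\times\widetilde M)\cup([4,5]\times R).
\]
The first two pieces together form a collar on $\{4\}\times\widetilde M$, so $Z$ is a disc.

Put $Z$ in all eight copies. Make triple cuts along $\{\frac52\}\times[-1,4]$ and along $[2,3]\times\{\frac32\}$. The copy with index $\one$ is still a disc. Every other copy falls into parts of three kinds.
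\begin{itemize}
\item To the left of its first vertical cut, the cross-sections $s=\mathrm{const}$ decrease with $s$. This part is a collar on $\{0\}\times J\times M$.
\item To the right of its last vertical cut, the cross-sections increase up to $R$. This part is a disc.
\item Between two vertical cuts, the horizontal cuts leave pieces $I\times(\widetilde M\cap(J''\times M))$. As $M_0\subset M_1$ and $M_0\subset M_2$, each piece is a collar on a port at its right end. The profile of the port is $M_1$ for the lowest piece, $M_2$ for the highest, and $M_0$ for any other.
\end{itemize}
Choose these ports with pairwise disjoint $t$-intervals, and apply Lemma~\ref{lem:port} to them one after another, with $h$ the index of the copy containing the piece. Each piece of the third kind becomes a union of discs. Otherwise, only collars are attached and discs are added. Before this step each component contained part of the boundary of a fibre that is a profile, so all components are exposed. Rescaling the base proves the claim.

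By induction on $j$, every profile diffeomorphic to $S^j\times D^{m-1-j}$, $j\leq m-2$, is cappable. Indeed, for $j=0$ it consists of two discs, and for $j>0$ it is a union of two discs that meet in $S^{j-1}\times D^{m-j}$. For an arbitrary profile we use induction on the number of handles in a handle decomposition. If the last handle has index $j$, we split $M$ along its attaching region. Then $M_1$ has fewer handles, $M_2$ is a disc, and $M_0\cong S^{j-1}\times D^{m-j}$, which is empty if $j=0$.
\end{proof}

From now on $W\subset\R^2\times B$ is a connected hypersurface with non-empty boundary. We write $W|_Q$ for its part over a set $Q$ in the base.

\begin{lemma}\label{lem:grid}
After an isotopy of $W$ there is a finite grid of horizontal and vertical lines, whose bounded faces cover $\pr(W)$, with the following properties. Near each vertex of the grid, $W$ is a product whose fibre is a profile. If a rectangle $Q$ is sufficiently close to a vertex, a bounded edge or a bounded face of the grid, then $Q$ has a corner such that $W|_Q$ is a collar on $W|_J$ for every short segment $J$ near this corner in a vertical side of $Q$.
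\end{lemma}
\begin{proof}
We use Gromov's theorem on directed embeddings \cite{gromov}, \cite[Theorem 4.5.1]{em}. It says that if the Gauss map of an embedded open manifold in Euclidean space is homotopic to a map into an open subset of the Grassmannian, then the embedding is isotopic to one whose Gauss map takes values in that subset. The manifold $W$ has the homotopy type of a complex of dimension at most $2n-3$, so its Gauss map to $S^{2n-2}$ is null-homotopic. Applying the theorem to an open extension of $W$, we make $W$ transverse to the last coordinate direction of $\R^m$. Then $\pr|_W$ is a submersion. Its regular fibres immerse in $\R^{m-1}$, so they are profiles.

After a small perturbation, $\pr|_{\partial W}$ has only folds and cusps, and its critical values form a curve $C$ with finitely many cusps and transverse double points \cite{levine}. At a critical point $x$, the differential of $\pr$ maps $T_x\partial W$ onto a line and the inward half of $T_xW$ onto a half-plane. This co-orients the branches of $C$. The co-orientation is continuous through the cusps, as one sees in the local model $x^3+sx+t+\sum\pm y_i^2\leq0$ of $W$.

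By an isotopy of the base, draw $C$ along the dual of a square grid, with its double points and cusps at centres of squares. We can thus arrange that $C$ misses the vertices, crosses each edge at most once and transversally, and meets each face in nothing, in one arc, or in a standard neighbourhood of a double point or cusp. A fibre-preserving isotopy makes $W$ a product near the vertices.

Let $Q$ be as in the statement, with its corners rounded. Identify it with a round disc in which $C$ is empty, a diameter, two diameters, or a small standard cusp. Choose a point just outside the disc that lies on the positive side of all branches; for a cusp, take it in the direction of the co-orientation. The vector field pointing towards this point is positively transverse to $C$. It points into $Q$ except along a short arc of $\partial Q\setminus C$, through which all trajectories leave. By a diffeomorphism of $Q$ preserving $C$, this arc can be made any given segment $J$ in the same component of $\partial Q\setminus C$. That component contains a corner of $Q$.

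Lift the field to $W|_Q$ so that it points inwards along $\partial W$. At critical points of $\pr|_{\partial W}$ every lift does so. At other points of $\partial W$ we can add an inward vector tangent to the fibre. The local lifts are combined with a partition of unity. Every trajectory of the lift leaves $W|_Q$ through $W|_J$, and the lift points inwards along the rest of the boundary. Its flow exhibits $W|_Q$ as a collar on $W|_J$.
\end{proof}

\begin{proposition}\label{prop:discs}
Let $n\geq2$. After an isotopy of $W$, there is an admissible hypersurface in $\R^2\times GB$ that is the disjoint union of $W$ and finitely many discs, and all of whose components are exposed.
\end{proposition}
\begin{proof}
Let $n\geq3$. Position $W$ as in Lemma~\ref{lem:grid}, put it in all copies, and make triple cuts along all grid lines. The copy with index $\one$ is unchanged. Every other copy falls into pieces $W|_Q$, each of which is a collar on a port. Choose the ports with disjoint $t$-intervals. By Lemmas~\ref{lem:cap} and \ref{lem:port} we can turn the pieces into unions of discs. In this process $X_\one$ only acquires separate discs.

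For $n=2$, shrink the surface $W$ to a thin neighbourhood of a graph in general position. Choose finitely many levels of $t$, transverse to the graph and missing its vertices, that divide it into trees. Near each level make two cuts, with labels $0$ and $1$. All pieces of the copies with $g\neq\one$ are discs. They and $W$ are exposed, since the fibres near the chosen levels are unions of arcs.
\end{proof}

It remains to absorb the discs. A hypersurface is an \textit{extension} of $W$ if it is obtained from $W$ by successively attaching discs along $(2n-3)$-dimensional discs in the boundary. It is then isotopic to $W$.

\begin{proposition}\label{prop:absorb}
After an isotopy of $W$, there is an admissible $X\subset E\setminus\{\theta_1=\pi\}$, whose lowest horizontal wall has label $1$, such that one of the following holds.
\begin{itemize}
\item[(a)] $X$ is an extension of $W$.
\item[(b)] $X$ is the disjoint union of an extension of $W$ and a disc. The minimum of $t$ on $X$ is attained at boundary points $x$ and $\tau_0x$, one on each component. They lie over the crossing of the lowest horizontal wall with a vertical wall labelled $2$.
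\end{itemize}
\end{proposition}
\begin{proof}
Start with the hypersurface of Proposition~\ref{prop:discs}. Choose a point $p_*$ of the base, below everything constructed so far, in a new vertical wall with label $2$.

Choose an exposed boundary point on each disc and two on $W$. Consider one of them, lying over $p$. After widening the walls slightly, we may assume that $p$ is not on the boundary of a wall. Join the point, over a small neighbourhood of $p$, to a distant point $x_j\in\R^m$ by an arc that avoids the hypersurface. Repeat this arc by the action of $G_p$. Then continue it in \textit{all} copies to $(p_*,x_j)$, with constant coordinate $x_j$. By general position the arcs for different chosen points are disjoint. Thicken them symmetrically to co-oriented bands.

Each band is either a collar on a small boundary disc or a new disc. We thus have an admissible union of an extension of $W$ and some number $k$ of discs. Its fibre over $p_*$ is a $G$-invariant set of small $(m-1)$-dimensional discs, which we call \textit{ends}. Every disc contains an end, the extension of $W$ contains at least two, and the ends form at least two orbits.

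We now continue the bands downwards inside the vertical wall, and show that the ends can be permuted arbitrarily. While crossing a new horizontal wall with label $1$, we may move them by any $\tau_0$-equivariant isotopy of $\Phi\setminus\{\theta_1=\pi\}$. This space is connected and has dimension at least two, so we obtain all permutations that commute with $\tau_0$. While crossing a wall with label $0$, we may use any isotopy of $\{0<\theta_1<\pi\}$ together with its conjugate by $\tau_1$. This gives the permutations $(a\ b)(\tau_1a\ \tau_1b)$ for ends $a,b$ in this half. The first family contains all transpositions $(a\ \tau_0a)$. Conjugation by a member of the second family, with $b\neq a,\tau_0a$, gives $(b\ \tau_0a)$. Conjugating this by the first family gives all remaining transpositions.

Mark one end on each of the $k$ discs. On the extension of $W$ mark two ends if $k$ is even, and one if $k$ is odd. The number of marked ends is even. Permute the ends so that the marked set is $\tau_0$-invariant and, if $k$ is even, the two marked ends on the extension of $W$ are exchanged by $\tau_0$.

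Finally, let the bands enter a last horizontal wall with label $1$, where only $\tau_0$-invariance is required. Let the unmarked bands stop there. Place two small discs $H$ and $\tau_0H$ in this wall, reaching lower than everything else. For every pair of marked ends exchanged by $\tau_0$, attach one band to $H$ and the other, symmetrically, to $\tau_0H$. By general position the bands can be kept disjoint and away from $\theta_1=\pi$. We twist them so that the co-orientations match. No cycle of discs and bands is created. We obtain (a) if $k$ is even and (b) if $k$ is odd.
\end{proof}

\section{Links of non-degenerate mixed functions}\label{sec4}

In this section $z=(z_0,\dots,z_{n-1})$ and $r=|z_0|$. We put $\theta_k=\arg z_k$ for $k\leq2$ and $w_j=z_j/r^2$ for $j\geq3$. For $n=2$, everything that refers to $z_2$ or $s$ is omitted.

Let $X$ be as in Proposition~\ref{prop:absorb}. We first define a function $\Theta$ on $E$. In a $G$-invariant metric, let $\delta$ be the distance in $X$ to $\partial X$, and let $\nu$ be the signed normal distance to $X$. For small $\eta>0$, choose a smooth complex-valued function of $(\delta,\nu)$ that equals $1$ if $\delta\leq\eta$ or $|\nu|\geq\eta$, is independent of $\delta$ for $\delta\geq3\eta$, and has a single, regular zero at $(2\eta,0)$. Extending by $1$ gives $\Theta$. As it is determined by the local geometry of $X$, it is admissible once the walls are slightly widened. After shrinking $X$ a little and possibly conjugating $\Theta$, its oriented zero set is $\partial X$. The support of $\Theta-1$ is compact and misses $\theta_1=\pi$.

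Choose $s_0<\dots<s_a$ and $t_0<\dots<t_b$ so that each interval between consecutive numbers contains exactly one wall in its interior, and the support of $\Theta-1$ lies over $(s_0,s_a)\times(t_0,t_b)$. By Sard's theorem we may assume that $X$ and $\partial X$ are transverse to the sets $s=s_i$ and $t=t_j$ and to their intersections. We also take $t_0$ so negative that $t_*=(t_0+t_1)/2$ lies below this support.

Write $|z_1|=r^x$ and $|z_2|=r^y$, and let $U$ be the region $2<x,y<5$. Fix numbers $4=x_1>\dots>x_b>2$ and $5>y_1>\dots>y_a>2$. For the $j$th horizontal wall choose $\alpha_j=(\alpha_{j0},\alpha_{j1},\alpha_{j2})\in\Z^3$ such that
\begin{itemize}
\item $\alpha_{jk}$ is odd exactly when $k$ is the label of the wall,
\item $\alpha_{j1}>|\alpha_{j2}|$, and the line $\alpha_{j0}+\alpha_{j1}x+\alpha_{j2}y=0$ is very close to $x=x_j$ in $U$.
\end{itemize}
This is possible because the directions of integer vectors with given parities are dense. We take $\alpha_1=(-4,1,0)$. Similarly, choose $\gamma_i\in\Z^3$ for the vertical walls, with $\gamma_{i2}>|\gamma_{i1}|$ and lines close to $y=y_i$.

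Let $\kappa:\R\to[0,1]$ be smooth, with $\kappa=0$ on $(-\infty,-1]$, $\kappa=1$ on $[1,\infty)$, $\kappa'>0$ on $(-1,1)$ and $\kappa(0)=\frac12$. Put
\begin{align*}
t(z)&=t_0+\sum_j(t_j-t_{j-1})\,\kappa(\log|z|^{\alpha_j}),\\
s(z)&=s_0+\sum_i(s_i-s_{i-1})\,\kappa(\log|z|^{\gamma_i}).
\end{align*}
For small $r$, the steps in each sum occur one after another in disjoint strips of $U$. If a function $\Lambda$ on $E$ has compact support over $(s_0,s_a)\times(t_0,t_b)$, let $\widetilde\Lambda(z)=\Lambda(s(z),t(z),\theta,w)$ on $U$, extended by zero. We write $\widetilde\Theta$ for $1$ plus the pull-back of $\Theta-1$.

\begin{lemma}\label{lem:pullback}
If $\Lambda$ is admissible for our walls, possibly widened within their intervals, then $\widetilde\Lambda\in\cR$.
\end{lemma}
\begin{proof}
Decompose $\Lambda$ according to the characters of $G$. The component of a character vanishes over $p$ unless the character is a product of characters $g\mapsto g_k$, with $k$ the label of a wall through $p$. By a partition of unity on the base, $\Lambda$ is a finite sum of terms
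\[
\rme^{\rmi(e\alpha_j+e'\gamma_i)\cdot\theta}\Lambda',\qquad e,e'\in\{0,1\}.
\]
Here $\Lambda'$ is $G$-invariant, and is supported in $t_{j-1}<t<t_j$ if $e=1$ and in $s_{i-1}<s<s_i$ if $e'=1$.

The function $\Lambda'$ depends smoothly on $s$, $t$, $\rme^{2\rmi\theta_k}=z_k/\bar z_k$ and $w_j=z_j/(z_0\bar z_0)$. The functions $s(z)$ and $t(z)$ depend smoothly on the points $z^{\gamma_i},z^{\alpha_j}\in\C P^1$. So does $\rme^{\rmi\alpha_j\cdot\theta}=z^{\alpha_j}/|z^{\alpha_j}|$ where it is needed, since $|\log|z^{\alpha_j}||<1$ there, and likewise $\rme^{\rmi\gamma_i\cdot\theta}$. The restriction to $U$ can be achieved by the factors $\kappa(\log|z_k/z_0^5|)\,\kappa(\log|z_0^2/z_k|)$, $k=1,2$. On the support of $\widetilde\Lambda$ all coordinates satisfy $|z_j|\geq\|z\|^6$. Now apply Lemma~\ref{lem:member}.
\end{proof}

Put $\xi=(\log|z_2|,\log|z_1|)$. We orient $E$ so that $(s,t,\theta,w)$ corresponds to the coordinates $(\xi,\theta,w)$ on the oriented sphere.

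\begin{lemma}\label{lem:zeros}
The function $\widetilde\Theta$ is uniformly regular. For small $\varepsilon$, its zero set on $S_\varepsilon$ bounds a hypersurface $\widetilde X$ that misses $\theta_1=\pi$. This hypersurface is isotopic to the image of $X$ under an orientation-preserving embedding of $Q\times\Phi$ into $S_\varepsilon$, where $Q$ is a rectangle containing $\pr(X)$.
\end{lemma}
\begin{proof}
On the support of $\widetilde\Theta-1$, all coordinates other than $z_0$ are $O(r^2)$. There $S_\varepsilon$ is the graph of a function $r=\varepsilon(1+O(\varepsilon^2))$ of the other coordinates, and $\log r$ has logarithmic derivatives $O(\varepsilon^2)$. Since $\widetilde\Theta$ has bounded logarithmic derivatives of first and second order, replacing $S_\varepsilon$ by $\{r=\varepsilon\}$ changes it by $O(\varepsilon^2)$ in the $C^1$-norm with respect to $(\xi,\theta,w)$. It therefore suffices to work on $\{r=\varepsilon\}$. There $\widetilde\Theta=\Theta\circ(\sigma\times\mathrm{id}_\Phi)$ with $\sigma(\xi)=(s,t)$.

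By transversality and compactness there is $\eta'>0$ with the following property. Near $\partial X$, the differential $d\Theta$ is uniformly surjective on the span of the directions of $\Phi$, of $\partial_s$ if $s$ has distance at least $\eta'$ from all $s_i$, and of $\partial_t$ if $t$ has distance at least $\eta'$ from all $t_j$. When $t$ is that far from the $t_j$, the relevant value of $\kappa'$ is bounded below. Moreover, $(\alpha_{j1},\alpha_{j2})$ and $(\gamma_{i1},\gamma_{i2})$ are linearly independent for all $i,j$. So $\partial_t$ is the image under $d\sigma$ of a vector whose length is bounded independently of $\varepsilon$. The same holds for $\partial_s$. As $w$ stays in a compact subset of $(\C^*)^{n-3}$, this proves uniform regularity.

The same argument shows that $\sigma\times\mathrm{id}$ is transverse to $X$ and $\partial X$. Let $\widetilde X$ be the preimage of $X$. For $\lambda>0$ the Jacobian of $\sigma_\lambda=\sigma+\lambda\,\mathrm{id}$ has positive diagonal entries and is strictly diagonally dominant in each row. Its domain is a square, so $\sigma_\lambda$ is an orientation-preserving embedding. For small $\lambda$ its image contains a rectangle around $\pr(X)$, and transversality persists. Thus $\widetilde X$ is isotopic to $(\sigma_\lambda\times\mathrm{id})^{-1}(X)$.
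\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
A link $K\subset S^{2n-1}$ bounds a compact oriented hypersurface \cite[Chapter VIII]{kirby}. After joining components by tubes, we obtain a connected one, $W$. Identify an open ball containing $W$ with $\R^2\times B$, preserving orientations, and let $X$ be as in Proposition~\ref{prop:absorb}. Any two orientation-preserving embeddings of a closed ball into the sphere are isotopic. So, by Lemma~\ref{lem:zeros}, the component of $\widetilde X$ that corresponds to the extension of $W$ is isotopic to $W$.

In case (a), $\widetilde\Theta$ is moderate and uniformly regular, and its zero set on $S_\varepsilon$ is isotopic to $K$. Proposition~\ref{prop:approx} gives the theorem.

In case (b) we have to remove an extra disc. Let $z'$ consist of all coordinates except $z_1$. Put $\rho=|z_1|^2+\|z'\|^8$ and $\zeta=z_1/\|z'\|^4$, and let
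\[
F_0=\frac{z_1+\|z'\|^4}{\sqrt\rho}=\frac{1+\zeta}{\sqrt{1+|\zeta|^2}}.
\]
This function is moderate. Its derivatives in the $z_1$-direction show that it is uniformly regular. Its zero set on $S_\varepsilon$ bounds the disc
\[
D_0=\{z\in S_\varepsilon: z_1\in\R,\ z_1\leq-\|z'\|^4\},
\]
which is disjoint from $\widetilde X$. Also, $|F_0|$ is bounded away from zero on the support of $\widetilde\Theta-1$, since $\theta_1$ stays away from $\pi$ there.

In $U$, with $w$ bounded, we have $\zeta=z_1r^{-4}(1+O(r^2))$, and $|z_1|r^{-4}=|z|^{\alpha_1}$. So over $t_0<t<t_1$ the function $F_0$ agrees, up to a $C^1$-error $O(r^2)$, with the pull-back of a function $\Theta_0(t,\theta_1)$. The zero set of $\Theta_0$ is $\{t=t_*,\theta_1=\pi\}$, and $D_0$ corresponds to $\{t\geq t_*,\theta_1=\pi\}$.

Let $Q_0=(s_{i-1},s_i)\times(t_0,t_1)$ be the rectangle containing $\pr(x)$, with $x$ as in (b). Over $Q_0$, join $x$ to the zero set of $\Theta_0$ by a band that is compatible with the orientations and otherwise misses $X$ and $D_0$. Choose it inside a thin ball $B_1$ over $Q_0$ with $B_1\cap\tau_0B_1=\emptyset$. Surgery along the band changes the zero set of $\Theta_0\Theta$ only inside $B_1$. The new submanifold is the regular zero set of a function that agrees with $\Theta_0\Theta$ outside a compact subset of $B_1$. Indeed, it is the zero set of a section of a complex line bundle trivialised near $\partial B_1$, and the trivialisation extends because $H^2(B_1,\partial B_1)=0$. Make the symmetric change in $\tau_0B_1$. We obtain a function $\Theta_0\Theta+\Lambda$, where $\Lambda$ is $\tau_0$-invariant and has compact support over $Q_0$.

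The two walls crossing in $Q_0$ have labels $1$ and $2$, so $\widetilde\Lambda\in\cR$ by Lemma~\ref{lem:pullback}. Put
\[
F=F_0\widetilde\Theta+\widetilde\Lambda.
\]
We have $\widetilde\Lambda=A\|z'\|^4/\sqrt\rho$ with $A=\widetilde\Lambda\sqrt{1+|\zeta|^2}$. Here $A\in\cR$, because $(1+|\zeta|^2)^{-1}=\|z'\|^8/\rho$ lies in $\cR$ and is bounded below on the support of $\widetilde\Lambda$. Hence $F$ is moderate.

Near the two balls, $F$ is uniformly regular by the argument of Lemma~\ref{lem:zeros}. Elsewhere it is the product of two uniformly regular functions that are never small at the same point. So $F$ is uniformly regular. Up to isotopy, its zero set on $S_\varepsilon$ bounds the union of $\widetilde X$, two bands and $D_0$. In this union, $D_0$ is joined to the extension of $W$ by one band, and the extra disc is joined to $D_0$ by the other. The union is therefore isotopic to $W$, and Proposition~\ref{prop:approx} completes the proof.
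\end{proof}

\section{Links of strongly inner non-degenerate mixed functions}\label{sec5}

We now let $n=2$, $\theta=(\theta_1,\theta_2)=(\arg u,\arg v)$, and let $G=\{\pm1\}^2$ act by sign changes. For $\alpha\in\Z^2$ we write $g^\alpha=g_1^{\alpha_1}g_2^{\alpha_2}$.

\begin{lemma}\label{lem:nice}
Every strongly inner non-degenerate mixed polynomial is nice.
\end{lemma}
\begin{proof}
The function of a non-extreme vertex has the form $|u|^a|v|^b\varphi(\theta)$ with $a,b>0$. On $(\C^*)^2$ the image of its differential is spanned over $\R$ by $\varphi$ and the two partial derivatives of $\varphi$. Hence $\varphi:T^2\to\C$ is a local diffeomorphism at each of its zeros, and $d\arg\varphi\neq0$ elsewhere. The $1$-form $\operatorname{Im}(\bar\varphi\,d\varphi)$ therefore vanishes exactly at the zeros of $\varphi$. Near each zero it is the pull-back of $x\,dy-y\,dx$ by a local diffeomorphism, so it has index $+1$. By the Poincar\'e--Hopf theorem the number of zeros is $\chi(T^2)=0$.
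\end{proof}

\begin{lemma}\label{lem:layered}
The link of a nice, inner non-degenerate mixed polynomial is layered.
\end{lemma}
\begin{proof}
This is the argument of \cite{bode}, with attention to orientations. By \cite[Theorem 1.1]{ABS}, the link is obtained by placing the zero sets of the edge functions in consecutive layers, preserving $\theta$. The isotopy there deforms $f$ to its edge functions through regular zero sets, so it respects orientations. If $P=(p_1,p_2)$ is the primitive weight vector of an edge, then $g=((-1)^{p_1},(-1)^{p_2})$ is non-trivial and $f_P\circ g=\pm f_P$. As $g$ preserves the orientation of $S^3$ and $\pm1$ preserves that of $\C$, the zero set is invariant as an oriented link.
\end{proof}

For the converse we need three results from $3$-manifold topology. Let $V$ be a compact connected oriented $3$-manifold with non-empty boundary consisting of tori. A class in $H^1(V;\Z)$ is \textit{fibered} if it is represented by a closed $1$-form without zeros whose restriction to $\partial V$ has no zeros.
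\begin{itemize}
\item[(F1)] If $V$ is cut along disjoint incompressible tori, a fibered class restricts to a fibered class on every piece (\cite[Theorem 4]{thurston}, \cite[Theorem 4.2]{en}).
\item[(F2)] If a fibered class is invariant under an orientation-preserving smooth involution of $V$, the form can be chosen invariant. Indeed, by Edmonds and Livingston \cite{el} the class has a fibration whose fibres are permuted by the involution, and we can average its form.
\item[(F3)] In a closed oriented $3$-manifold with a rational open book, every knot is isotopic to one that misses the binding and is transverse to the pages \cite[Corollary 1.3]{so}.
\end{itemize}

A \textit{fibration function} for $L$ is a smooth complex-valued function $\Theta$ with $L$ as its regular oriented zero set, such that $\arg\Theta$ has no critical points. It is \textit{linear} on a set if it equals $c\,\rme^{\rmi\alpha\cdot\theta}$ there, with $c\in\C^*$ and $\alpha\in\Z^2\setminus\{0\}$.

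\begin{lemma}\label{lem:fibration}
Let $L$ be fibered and layered. After an isotopy and a change of the layers, $L$ has a fibration function $\Theta$ on $S^3$ that is linear near the tori between the layers and near the circles $u=0$ and $v=0$. On the $i$th layer it satisfies $\Theta\circ g_i=\pm\Theta$ for some $g_i\in G\setminus\{\one\}$.
\end{lemma}
\begin{proof}
Let $g_i$ be the involution of the $i$th layer and $L_i$ the part of $L$ in it. Since $g_i$ preserves the orientation of $L_i$, a component that meets its fixed circle equals that circle. In that case we make a thin neighbourhood of the circle a new layer, with the involution $-\mathrm{id}$. Then we merge empty layers with their neighbours. Now every $L_i$ is non-empty, and $g_i$ acts freely on it.

A compressing disc for one of the tori would give a sphere that splits $L$. Fibered links are not split, so the tori are incompressible in the exterior of $L$. By (F1), the linking number with $L$ restricts to a fibered class on the exterior $V_i$ of $L_i$ in its layer. The group $H_1(V_i)$ is generated by meridians of $L_i$ and by curves on the tori that bound the layer. The involution permutes the oriented meridians and acts on the tori by translations, so it preserves the class. By (F2) we obtain an invariant form.

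On a torus, a closed form without zeros is isotopic to a linear one. We apply this to the quotient of $\partial V_i$ by the free action of $g_i$, and insert the isotopies in a collar. The form is then linear near $\partial V_i$. It takes the value $1$ on the meridians of $L_i$. Integrating it and multiplying by a suitable invariant modulus gives a fibration function on the layer, linear near its boundary. Under $g_i$ this function is multiplied by a constant, which must be $\pm1$. Adjacent layers induce the same class on their common torus. After multiplication by constants, the functions therefore fit together to a function $\Theta$ on $S^3$.

It remains to treat the two circles. We describe this for $u=0$. Suppose that this circle misses $L$ and is transverse to the fibres. Near it, $\arg\Theta=k\theta_2+h$ with $k\neq0$ and $h$ real-valued and $g_1$-invariant. The equivariant isotopy that replaces $\theta_2$ by $\theta_2+h/k$ near the circle, followed by a change of $|\Theta|$, makes $\Theta$ linear there. So we only need transversality, and there are three cases.

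If $g_1$ fixes the circle pointwise, the invariant form $d\arg\Theta$ vanishes on its normal planes. It is thus non-zero along the circle.

If $g_1$ moves the circle and $N>1$, let $(k_1,k_2)\neq0$ be the exponent of $\Theta$ near the boundary of the first layer. On a torus close to this boundary consider the curve $\theta_1=j\theta_2$. It is $g_1$-invariant for all $j$ of one parity, and we choose such a $j$ with $jk_1+k_2\neq0$. The curve is then transverse to the fibres, and it is equivariantly isotopic to the core $u=0$ inside the layer. We move $L$ and $\Theta$ by an equivariant isotopy of the layer that takes the curve to the core.

If $N=1$, we first make one of the two circles transverse. If $g_1$ has a fixed circle, we take that one. Otherwise $g_1=-\mathrm{id}$, and the fibration descends to a rational open book on $\R P^3$. We apply (F3) to the image of $u=0$ and lift the isotopy. Once $\Theta$ is linear near this circle, we make a neighbourhood of it a new, empty layer. The other circle is then covered by the previous case.
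\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The first assertion is Lemma~\ref{lem:nice}. By \cite[Section 6]{ABS}, (1) implies (2), and a polynomial as in (2) has an isolated singularity. Its link is fibered \cite{milnor}, so (2) implies (3) by Lemma~\ref{lem:nice}. Lemma~\ref{lem:layered} shows that (3) implies (4).

Assume (4) and take $\Theta$ from Lemma~\ref{lem:fibration}. Reparametrise $|u|$ by $t\in[0,N]$ so that the $i$th layer is $i-1\leq t\leq i$. Near $t=i$ we have $\Theta=C_i\rme^{\rmi\gamma_i\cdot\theta}$ with $\gamma_i\in\Z^2\setminus\{0\}$. The first entry of $\gamma_0$ and the second entry of $\gamma_N$ vanish.

Choose $\alpha_i=(a_i,-b_i)$, $i=1,\dots,N$, with positive integers $a_i,b_i$, such that $\alpha_i\not\equiv0\pmod2$, $g_i^{\alpha_i}=1$, and $b_i/a_i$ is strictly decreasing. Both $g_i^{\gamma_{i-1}}$ and $g_i^{\gamma_i}$ equal the sign of $\Theta$ under $g_i$. We can therefore choose arbitrarily large integers $k_i$ with $k_i\alpha_i\equiv\gamma_i-\gamma_{i-1}\pmod2$. Put
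\[
\Delta_0=\Big(0,\sum_ik_ib_i\Big),\qquad\Delta_i=\Delta_{i-1}+k_i\alpha_i,\qquad\rho=\sum_{i=0}^N|z|^{2\Delta_i}.
\]
Then $\rho$ is a gauge. The class of $\Delta_i-\gamma_i$ modulo $2$ is independent of $i$. Its first entry vanishes for $i=0$ and its second for $i=N$, so it is zero. For large $k_i$ there are thus mixed monomials $q_i=|z|^{\Delta_i}\rme^{\rmi\gamma_i\cdot\theta}$.

With $\kappa$ as in Section~\ref{sec4}, let $t(z)=\sum_i\kappa(\log|z|^{\alpha_i})$. It lies in $\cR$, since its $i$th term is a smooth function of $|u|^{2a_i}/(|u|^{2a_i}+|v|^{2b_i})$. Let $\beta_0,\dots,\beta_N$ be a partition of unity on $[0,N]$, with $\beta_i$ supported in $(i-1,i+1)$. Define
\[
A_i=\beta_i(t(z))\,\Theta(t(z),\theta)\,\rme^{-\rmi\gamma_i\cdot\theta},\qquad F=\sum_{i=0}^NA_i\frac{q_i}{\sqrt\rho}.
\]
The difference $A_i-C_i\beta_i(t)$ is a sum of at most two functions, each with compact support in $j-1<t<j$ for some $j$ and invariant under $g_j$. Such a function has the form $\Lambda+\Lambda'\rme^{\rmi\alpha_j\cdot\theta}$ with $G$-invariant $\Lambda$ and $\Lambda'$. It lies in $\cR$ by Lemma~\ref{lem:member}, as in the proof of Lemma~\ref{lem:pullback}. So $F$ is moderate.

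We have
\[
F=\Theta(t(z),\theta)\cdot\sum_i\beta_i(t(z))\frac{|q_i|}{\sqrt\rho}.
\]
Where $\beta_i\neq0$, we have $|z|^{\alpha_j}\geq\rme^{-1}$ for $j\leq i$ and $|z|^{\alpha_j}\leq\rme$ for $j>i$. Hence $|q_i|$ is comparable to $\sqrt\rho$ there, and the second factor is bounded above and below by positive constants.

Near integer values of $t$ the function $\Theta$ has no zeros, and the $\theta$-derivatives give a lower bound for $\|D\arg F\|$. Away from these values, the vector $(|v|^2,-|u|^2)/\|z\|^2\in T_z$ fixes $\theta$ and increases $t$ at a rate that is bounded below. As $\Theta$ is a fibration function on a compact manifold, $F$ is strongly regular. On a small sphere, $(t(z),\theta)$ maps consecutive regions diffeomorphically onto the open layers, so the zero set of $F$ is isotopic to $L$. Proposition~\ref{prop:approx} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
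A layered knot lies in a single layer, so it is invariant as an oriented knot under one of the three involutions. It is therefore $2$-periodic or invariant under the antipodal map; a fixed circle has the latter property. Conversely, an involution that acts freely on a knot preserves its orientation, so these knots are layered. The first assertion now follows from Theorem~\ref{thm:main2}. The knot $8_{16}$ has neither symmetry \cite[Example 3.10]{bode}, and it is the link of a convenient, Newton non-degenerate mixed polynomial by Theorem~\ref{thm:main1}.
\end{proof}

\end{document}
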